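\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CR}{C_{\mathcal R}}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand{\sn}[1]{\|#1\|_\infty}

\title{Sharp conditions for classical dynamics\\ on the commutative resolvent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which interactions between infinitely many classical oscillators define a dynamics on the commutative resolvent algebra. For Lipschitz forces subject to a summability condition, the thermodynamic limit exists in norm. It preserves the algebra if and only if the impulse that each pair of particles exchanges along the free motion belongs to the algebra. This removes the analyticity and decay assumptions of earlier work. We find the optimal growth rate of the couplings, and we classify the crystals with summable Lipschitz constants that preserve the algebra. For a fixed decaying potential multiplied by coupling constants $j(k-l)$, the limit exists exactly when $\sum_{n\neq0}|j(n)|\,\|n\|^{-1/2}<\infty$. Coulomb interactions do not preserve the algebra, even for two particles. Finally, we compute the largest subalgebra on which the dynamics is strongly continuous, and find that it does not depend on the interaction.
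\end{abstract}

\tableofcontents

\section{Introduction}
Consider particles in $\R^d$, labelled by a countably infinite set $\Gamma$, with formal Hamiltonian
\begin{align}\label{eq:H}
H(p,q)=\sum_{k\in\Gamma}\left(\frac{\|p_k\|^2}{2m_k}+\frac{\nu_k\|q_k\|^2}{2}\right)+\frac12\sum_{k,l\in\Gamma}V_{kl}(q_k-q_l).
\end{align}
We ask when its time evolution acts by automorphisms on the commutative resolvent algebra $\CR(\Omega)$ of the phase space $\Omega$. This algebra was introduced by van Nuland \cite{vN} as the classical limit of the resolvent algebra of Buchholz and Grundling \cite{BG}.

Van Nuland and van de Ven \cite{NV} gave sufficient conditions. They require $m_k\nu_k$ to be bounded above and away from zero, the potentials to vanish at infinity, and
\begin{align}\label{eq:old}
\sn{\partial^\beta V_{kl}}\leq C_{kl}C^{|\beta|}\quad\text{for all multi-indices }\beta,\qquad \sup_k\sum_lC_{kl}<\infty.
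\end{align}
Koot and van de Ven \cite{KV} later proved Lieb--Robinson bounds for a subclass of these systems and used them for a second construction of the dynamics. Condition \eqref{eq:old} makes every $V_{kl}$ an entire function, so it excludes all nonzero potentials of compact support. For quantum oscillators, dynamics on the resolvent algebra was constructed in \cite{BG,Bu,KM}. Kanda \cite{Ka} recently characterized invariance of that algebra under finitely many bounded perturbations of a linear flow, and found obstructions for harmonically coupled oscillators on infinite graphs.

Our main result, Theorem \ref{thm:main}, gives a condition on the potentials that is both necessary and sufficient. Let $J_{kl}^t$ be the integral of $\nabla V_{kl}$ along the free motion up to time $t$, viewed as a function of the initial data. For Lipschitz forces satisfying a summability condition weaker than that of \cite{NV}, the thermodynamic limit exists, and it preserves $\CR(\Omega)$ \emph{if and only if every $J^t_{kl}$ belongs to $\CR(\Omega)$}. The criterion holds whenever the forces vanish at infinity, and for central forces in dimension $d\geq2$ it is equivalent to this. For pinned particles in dimension one it also holds for all bounded potentials, such as $\cos(q_k-q_l)$.

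We then determine how far the hypotheses can be relaxed.
\begin{itemize}
\item In \cite[Section 2.5]{NV}, a fixed potential between the particles of a lattice is multiplied by a regulator $j(k-l)$ with $j\in\ell^1$, which is meant to approximate $j=1$. For decaying forces, Theorem \ref{thm:regulator} shows that the exact condition is $\sum_{n\neq0}|j(n)|\,\|n\|^{-1/2}<\infty$. Thus $j$ need not be summable, but $j=1$ is impossible.
\item Theorem \ref{thm:crystal} characterizes invariance for all translation invariant systems with summable Lipschitz constants. There, summability of the impulses is necessary as well.
\item For nearest neighbours on a lattice, the Lipschitz constants may grow like $\|k\|^2\log^2\|k\|$. The underlying integral condition is optimal (Proposition \ref{prop:chain}).
\item The inclusion of Coulomb interactions is posed as a problem in \cite[Section 6]{NV}. Theorem \ref{thm:coulomb} shows that they do not preserve the algebra, even if null sets of initial data are ignored.
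\end{itemize}
Lastly, \cite{NV} obtains a C*-dynamical system on a subalgebra defined in terms of the interaction, and leaves the maximal such subalgebra undescribed. Theorem \ref{thm:strong} identifies it. It is the same for all interactions covered by Theorem \ref{thm:main}.

The proofs use two properties of the algebra. First, a map that preserves it in the presence of one extra coordinate must be linear up to a remainder in the algebra. Second, in finite dimensions the algebra is closed under pointwise integration over a parameter; a quantum statement of this kind is \cite[Theorem 4.5]{Ka}. The idea of deriving a first order condition from invariance goes back to Fannes and Verbeure \cite{FV}, who studied the Weyl algebra. For the thermodynamic limit we compare trajectories directly, in the tradition of Lanford, Lebowitz and Lieb \cite{LLL}. Growing couplings are handled by an argument modelled on Osgood's uniqueness criterion \cite{Os} and on Bang's proof of the Denjoy--Carleman theorem \cite{Ba}.

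Section \ref{sec:prelim} proves the two properties and states our assumptions. Sections \ref{sec:finite} and \ref{sec:infinite} treat finite and infinite systems. Section \ref{sec:optimal} is concerned with optimality and Section \ref{sec:strong} with strong continuity. Section \ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The phase space and the commutative resolvent algebra}
Let $\Omega=\ell_{\mathrm c}(\Gamma,\R^{2d})$ be the space of finitely supported configurations $\omega=(p_k,q_k)_{k\in\Gamma}$, and let $\overline\Omega=(\R^{2d})^\Gamma$. For a finite subset $\Lambda\Subset\Gamma$, let $\Omega_\Lambda$ be the space of configurations supported in $\Lambda$, and $\pi_\Lambda$ the projection onto it. Limits $\Lambda\nearrow\Gamma$ are taken along the net of all finite subsets.

More generally, let $\mathcal I$ be at most countable, let $X$ be a vector space with $\ell_{\mathrm c}(\mathcal I)\subseteq X\subseteq\R^{\mathcal I}$, and let $X'$ be the span of the coordinate functionals. The algebra $\CR(X)$ is the unital C*-algebra generated by the functions $(i\lambda-\xi)^{-1}$ with $\xi\in X'$ and $\lambda\in\R\setminus\{0\}$. Equivalently, it is generated by the functions $g\circ\xi$ with $g\in C_0(\R)$.

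Its elements are uniform limits of functions of finitely many coordinates. Restriction therefore identifies the algebras belonging to different $X$ with the same $\mathcal I$, and we regard elements of $\CR(\Omega)$ as functions on $\overline\Omega$ when convenient. Each $f\in\CR(X)$ is uniformly continuous in the following sense: for $\epsilon>0$ there are $K\Subset\mathcal I$ and $\delta>0$ such that $|f(x)-f(x')|<\epsilon$ whenever $\|\pi_K(x-x')\|\leq\delta$.

A \emph{levee} is a function $g\circ P$, where $P:X\to\R^r$ is surjective with components in $X'$, $g\in C_0(\R^r)$ and $r\geq0$. The product of two levees is a levee, whose kernel $\ker P$ is the intersection of the two kernels. The levees span a dense subalgebra of $\CR(X)$ \cite[Section 2]{vN}, and so do those with $g\in\Cc(\R^r)$. We say that a vector valued function belongs to $\CR(X)$ if its components do. The one-point compactification of $\R$ is denoted by $\dot\R$.

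\subsection{Almost linear maps and integrals}
\begin{definition}
A function $\phi:X\to\R$ is \emph{almost linear} if $\phi=\xi+u$ with $\xi\in X'$ and $u\in\CR(X)$. A map between two spaces as above is almost linear if all its components are.
\end{definition}
The decomposition is unique, because $u$ is bounded.

\begin{lemma}\label{lem:rigid}
\begin{itemize}
\item[(a)] If $\Theta:X_1\to X_2$ is almost linear, then $\Theta^*\CR(X_2)\subseteq\CR(X_1)$.
\item[(b)] A function $\phi:X\to\R$ is almost linear if and only if $(x,y)\mapsto g(\phi(x)-y)$ belongs to $\CR(X\oplus\R)$ for every $g\in\Cc(\R)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g\in C_0(\R)$ and let $\xi+u$ be almost linear. The function $(a,b)\mapsto g(a+b)$ is continuous on $\dot\R\times[-\sn u,\sn u]$, so $g\circ(\xi+u)\in\CR$ by the Stone--Weierstrass theorem. This proves (a) and the forward implication in (b).

For the converse, choose $g$ supported in $[-1,1]$ with $g(0)=1$, and put $f(x,y)=g(\phi(x)-y)$. By uniform continuity there are $K$ and $\delta$ such that $f(x',\phi(x))\neq0$ whenever $\|\pi_K(x-x')\|\leq\delta$. Subdividing a segment, we obtain
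\begin{align}\label{eq:coarse}
|\phi(x)-\phi(x')|\leq1+\delta^{-1}\|\pi_K(x-x')\|\qquad(x,x'\in X).
\end{align}
By (a), $h\circ(\phi-\xi)\in\CR(X)$ for all $h\in\Cc(\R)$ and $\xi\in X'$. It is therefore enough to find $\xi$ such that $\phi-\xi$ is bounded, since we may then take $h$ to be the identity on its range. By \eqref{eq:coarse} we may assume for this purpose that $X=\R^K$.

Approximate $f$ within $1/4$ by a finite sum of levees with compactly supported profiles. Write this sum as $f_1+f_2$, where $f_1$ collects the levees that do not depend on $y$. The terms of $f_2$ are supported in sets $\{|y-\xi_i(x)|\leq C\}$, $i=1,\dots,n$. Letting $y\to\infty$ gives $\sn{f_1}\leq1/4$. Hence $f_2(x,\phi(x))\neq0$, and
\[
\min_i|\phi(x)-\xi_i(x)|\leq C\qquad(x\in X).
\]

Choose $0\leq h\in\Cc(\R)$ equal to $1$ on $[-C,C]$. The functions $F_i=h\circ(\phi-\xi_i)\in\CR(X)$ satisfy $\sum_iF_i\geq1$. Approximate each of them within $1/(3n)$ as before. This gives a finite union $S$ of slabs $\{|\eta|\leq R\}$, with $0\neq\eta\in X'$, such that each $F_i$ has oscillation at most $2/(3n)$ on $X\setminus S$.

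Choose a vector $v$ annihilated by none of these $\eta$. Each line $x+\R v$ meets $S$ in a set whose length is bounded independently of $x$. Thus every point of $X$ is within a fixed distance of $X\setminus S$. At a given point of $X\setminus S$, some $F_i$ is at least $1/n$. This $F_i$ is positive on all of $X\setminus S$, so $\phi-\xi_i$ is bounded there. By \eqref{eq:coarse} it is bounded on $X$.
\end{proof}

The next lemma assumes no norm continuity in the parameter.

\begin{lemma}\label{lem:integral}
Let $X$ be finite dimensional. Let $f:[a,b]\times X\to\mathbb C$ be bounded and measurable in its first variable, with $f(s,\cdot)\in\CR(X)$ for every $s$. Then $F=\int_a^bf(s,\cdot)\,ds$ belongs to $\CR(X)$.
\end{lemma}
\begin{proof}
Embed $X$ in $\dot\R^{X'}$ by $x\mapsto(\xi(x))_\xi$, and let $\hat X$ be its closure. The Stone--Weierstrass theorem gives $\CR(X)=C(\hat X)$. We claim that any $y\in\hat X$ in the closure of a set $S\subseteq X$ is the limit of a \emph{sequence} in $S$.

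Identify $X'$ with $X$ by an inner product, and take an ultrafilter on $S$ converging to $y$. The set $E=\{\xi:y(\xi)\neq\infty\}$ is a linear subspace, on which $y$ is linear. Define an orthonormal basis $e_1,\dots,e_r$ of $E^\perp$ recursively, as follows. If $P_i$ is the projection onto the orthogonal complement of $E+\operatorname{span}(e_1,\dots,e_{i-1})$, then $\|P_ix\|\to\infty$ along the ultrafilter, and we set $e_i=\lim P_ix/\|P_ix\|$. Along the ultrafilter, the component of $x$ in $E$ converges, and
\[
e_i\cdot x\to\infty\quad(i\leq r),\qquad \frac{e_{i+1}\cdot x}{e_i\cdot x}\to0\quad(i<r).
\]
These are finitely many limit relations, so they also hold along some sequence $(x_n)$ in $S$. They imply $\xi(x_n)\to y(\xi)$ for $\xi\in E$ and $|\xi(x_n)|\to\infty$ for $\xi\notin E$. This proves the claim.

Let $\hat f(s,\cdot)$ be the extension of $f(s,\cdot)$ to $\hat X$. By the claim, $\hat f(\cdot,y)$ is measurable. Dominated convergence gives $F(x_n)\to\hat F(y):=\int_a^b\hat f(s,y)\,ds$ whenever $x_n\to y$. Applying the claim to $S=\{x:|F(x)-\hat F(y)|\geq\epsilon\}$, we find an open neighbourhood of $y$ that misses $S$. On that neighbourhood $|\hat F-\hat F(y)|\leq\epsilon$. Hence $\hat F$ is continuous.
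\end{proof}

We shall also use two elementary facts about cocycles.

\begin{lemma}\label{lem:cocycle}
\begin{itemize}
\item[(a)] Let $N:\R\to[0,\infty)$ be lower semicontinuous. Suppose that for each $T$ there is $C_T$ with $N(s+t)\leq C_T(N(s)+N(t))$ for $|s|,|t|\leq T$. Then $N$ is locally bounded.
\item[(b)] Let $(A_t)$ be a one-parameter group of linear maps of $X$ with components in $X'$, and let functions $J^t$ on $X$ satisfy $J^{s+t}=J^t+J^s\circ A_t$. If the uniform distance from $J^\tau$ to $\CR(X)$ is $o(\tau)$ as $\tau\downarrow0$, then $J^t\in\CR(X)$ for all $t$.
\end{itemize}
\end{lemma}
\begin{proof}
By Baire's theorem $N$ is bounded on some open interval, and hence on each of its translates. For (b), use $J^t=\sum_{i=0}^{n-1}J^{t/n}\circ A_{it/n}$ with $t>0$ and $n\to\infty$, and then $J^{-t}=-J^t\circ A_{-t}$.
\end{proof}

\subsection{Local Hamiltonians and impulses}
Let $m_k>0$ and $\nu_k\geq0$, and put $\theta_k=\sqrt{\nu_k/m_k}$. We write $\Phi_0^t$ for the free flow on $\overline\Omega$, in which all $V_{kl}$ are set to zero. The free relative position of two particles is $x_{kl}(s)=x_{kl}(s,\omega)=(q_k-q_l)(\Phi^s_0\omega)$.

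\begin{definition}
The \emph{impulse} of the pair $k,l$ is
\[
J_{kl}^t(\omega)=\int_0^t\nabla V_{kl}(x_{kl}(s,\omega))\,ds.
\]
The pair is \emph{admissible} if $J_{kl}^t\in\CR(\Omega_{\{k,l\}})$ for every $t\in\R$.
\end{definition}
The impulse satisfies
\begin{align}\label{eq:cocycle}
J_{kl}^{s+t}=J_{kl}^t+J_{kl}^s\circ\Phi_0^t.
\end{align}
Let $L_{kl}$ be the Lipschitz constant of $\nabla V_{kl}$, and let $L_{kl}(x)$ be its Lipschitz constant on the unit ball around $x$. We also need the time average
\[
\bar L_{kl}=\sup_\omega\int_0^1L_{kl}(x_{kl}(s,\omega))\,ds\leq L_{kl}.
\]

\begin{assumption}\label{ass}
The potentials satisfy
\begin{itemize}
\item[(i)] $V_{kl}(x)=V_{lk}(-x)$ and $V_{kk}=0$;
\item[(ii)] $V_{kl}\in C^1(\R^d,\R)$ and $L_{kl}<\infty$.
\end{itemize}
Moreover, at least one of the following two conditions holds.
\begin{itemize}
\item[(A)] For every $t\in\R$,
\[
\sup_{k}\frac1{m_k}\sum_{l}\big(\bar L_{kl}+\sn{J_{kl}^t}\big)<\infty.
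\]
\item[(B)] There are a constant $C$, numbers $\rho_k\geq0$, and a nondecreasing function $c:[0,\infty)\to[1,\infty)$ with $\int_0^\infty dr/c(r)=\infty$, such that for all $k$,
\begin{align}
\sum_l\sn{\nabla V_{kl}}&\leq C\,(m_k+\sqrt{m_k\nu_k})\,e^{\rho_k/2},\label{eq:B1}\\
\sum_lL_{kl}\,(1+e^{\rho_l-\rho_k})&\leq m_k\,c(\rho_k)^2+\sqrt{m_k\nu_k}\,c(\rho_k).\label{eq:B2}
\end{align}
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:compare}
For $\rho=0$, condition (B) reads
\[
\sup_k\frac1{m_k+\sqrt{m_k\nu_k}}\sum_l\big(\sn{\nabla V_{kl}}+L_{kl}\big)<\infty.
\]
This follows from the assumptions of \cite{NV}, and also from those of \cite{KV}. In both papers $V_{kl}$ vanishes at infinity and has bounded second derivatives, so $\nabla V_{kl}$ vanishes at infinity too. All pairs are then admissible, by Proposition \ref{prop:admissible}(a) below.
\end{remark}

Let $H_\Lambda$ be given by \eqref{eq:H} with all sums restricted to $\Lambda\Subset\Gamma$. By (ii), its vector field is globally Lipschitz. Let $\Phi_\Lambda^t$ act on $\overline\Omega$ by the flow of $H_\Lambda$ at the sites in $\Lambda$ and by the free flow at the other sites. The local dynamics is
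\[
\alpha_\Lambda^t(f)=f\circ\Phi_\Lambda^t\qquad(f\in\CR(\Omega)).
\]
On observables localized in $\Lambda$ this agrees with the definition in \cite{NV}.

\section{Finite dimensional dynamical systems}\label{sec:finite}
In Theorems \ref{thm:finite} and \ref{thm:coulomb} we let $X=\R^{2n}$ and
\[
H(p,q)=\tfrac12\,p\cdot M^{-1}p+U(q),
\]
where $M$ is a positive definite matrix. The potential $U$ need not be a sum of pair terms.

\subsection{Time evolution for regular potentials}
Suppose that $\nabla U$ is locally Lipschitz and that the flow $\Phi^t$ of $H$ is complete. We call $H$ \emph{stable} if the pull-back by $\Phi^t\times\mathrm{id}_\R$ preserves $\CR(X\oplus\R)$ for all $t$. The extra coordinate represents a particle outside the system, which is always present when the system is part of a larger one.

\begin{theorem}\label{thm:finite}
\begin{itemize}
\item[(a)] $H$ is stable if and only if every $\Phi^t$ is almost linear. In that case $(\Phi^t)^*\CR(X)=\CR(X)$.
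\item[(b)] If $H$ is stable, then $U(q)=Q(q)+O(1+\|q\|)$ for a quadratic form $Q$.
\item[(c)] Let $\nabla U$ be globally Lipschitz. Then $H$ is stable if and only if $U=Q+W$ for a quadratic form $Q$ such that
\[
J^t:=\int_0^t\nabla W(q^0(s,\cdot))\,ds\in\CR(X)\qquad(t\in\R).
\]
Here $q^0(s,x)$ is the position component of $\Phi_Q^sx$, and $\Phi_Q^s$ is the linear flow with potential $Q$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) is Lemma \ref{lem:rigid}.

\emph{Proof of (b).} Write $\Phi^t=A_t+z^t$ with $A_t$ linear and $z^t\in\CR(X)$. The maps $A_tx=\lim_{R\to\infty}R^{-1}\Phi^t(Rx)$ form a measurable, and hence smooth, one-parameter group. Since $z^{s+t}=A_sz^t+z^s\circ\Phi^t$, Lemma \ref{lem:cocycle}(a) shows that $\sn{z^t}$ is locally bounded. The identity $q(t)=q(0)+\int_0^tM^{-1}p(s)\,ds$ therefore passes from $\Phi^t$ to $A_t$. So the position component of $A_t(p,0)$ is $(tM^{-1}+O(t^2))p$. Fix $t>0$ for which this linear map is invertible.

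Because $z^t$ is bounded and continuous, Brouwer's fixed point theorem provides, for every $q$, a momentum $p$ such that $\Phi^t(p,0)=(p',q)$ for some $p'$. Both $p$ and $p'$ differ from fixed linear functions of $q$ by bounded amounts. Conservation of energy gives
\[
U(q)=U(0)+\tfrac12\,p\cdot M^{-1}p-\tfrac12\,p'\cdot M^{-1}p',
\]
which proves (b).

\emph{Proof of (c).} For any decomposition $U=Q+W$, the difference $\Phi^t-\Phi_Q^t=(w^t,u^t)$ is the unique solution of
\begin{align}\label{eq:picard}
u^t=M^{-1}\int_0^tw^s\,ds,\qquad w^t=-\int_0^t\Big(\nabla Q(u^s)+\nabla W\big(q^0(s,\cdot)+u^s\big)\Big)ds.
\end{align}

Suppose that $H$ is stable, and take $Q$ from (b). Taylor's formula with step $(1+\|q\|)^{1/2}$ gives $\nabla W(q)=O((1+\|q\|)^{1/2})$. By Gronwall's inequality, $\Phi^tx-\Phi_Q^tx=o(\|x\|)$. Thus $A_t=\Phi_Q^t$ and $z^t=(w^t,u^t)$. Now \eqref{eq:picard} yields $\sn{u^\tau}=O(\tau)$ and then $\sn{w^\tau+J^\tau}=O(\tau^2)$. Lemma \ref{lem:cocycle}(b) gives $J^t\in\CR(X)$.

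Conversely, suppose that $J^t\in\CR(X)$ for all $t$. By Lemma \ref{lem:cocycle}(a), $\sn{J^t}$ is locally bounded. Fix $T>0$, and let $\mathcal B$ be the Banach space of norm continuous maps $t\mapsto u^t$ from $[-T,T]$ to the $\R^n$-valued functions in $\CR(X)$. For $u\in\mathcal B$, define $w^t$ by the second formula in \eqref{eq:picard}. Since $\nabla W$ is Lipschitz, $\sn{w^t+J^t}$ is bounded on $[-T,T]$, and hence so is $\sn{w^t}$.

We claim that $w^t\in\CR(X)$. The term with $\nabla Q$ is a norm convergent Riemann integral. For the other term, consider the almost linear maps $\Theta_a(x)=\Phi_Q^ax+(0,u^a(x))$. They satisfy
\[
q^0(s-a,\Theta_a(x))=q^0(s,x)+u^a(x)+O(|s-a|)
\]
uniformly in $x$. Consequently
\[
\Big\|\int_a^b\nabla W(q^0(s,\cdot)+u^s)\,ds-J^{b-a}\circ\Theta_a\Big\|_\infty=o(|b-a|),
\]
uniformly for $a,b\in[-T,T]$. By Lemma \ref{lem:rigid}(a), $J^{b-a}\circ\Theta_a\in\CR(X)$. Summing over finer and finer partitions proves the claim.

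By Lemma \ref{lem:integral}, the first formula in \eqref{eq:picard} now defines a new element of $\mathcal B$. The usual Picard estimate shows that a power of this map of $\mathcal B$ is a contraction. Its fixed point solves \eqref{eq:picard}, so $\Phi^t$ is almost linear.
\end{proof}

Part (b) rules out quartic and Toda potentials, for example.

\subsection{Admissible pair potentials}
For the main classes of pair potentials, admissibility can be read off from the potential itself.

\begin{proposition}\label{prop:admissible}
Let $V=V_{kl}$ have a Lipschitz gradient.
\begin{itemize}
\item[(a)] If $\nabla V\in\CR(\R^d)$, and in particular if $\nabla V$ vanishes at infinity, then the pair is admissible. If $\nu_k\nu_l=0$, the condition $\nabla V\in\CR(\R^d)$ is also necessary.
\item[(b)] Let $d\geq2$ and $V(x)=v(\|x-a\|)$ for some $a\in\R^d$. The pair is admissible if and only if $v'(r)\to0$ as $r\to\infty$.
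\item[(c)] Let $d=1$ and $\nu_k,\nu_l>0$, and let $V'$ be bounded. The pair is admissible if and only if $V(x)=bx+o(|x|)$ as $|x|\to\infty$, for some $b\in\R$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Sufficiency is Lemma \ref{lem:integral}. If $\nu_k=0$, say, take $\omega_l=0$ and $\omega_k=(0,x)$. Then $J_{kl}^1(\omega)=\nabla V(x)$, which gives necessity.

(b) Sufficiency follows from (a). For necessity, put $e(s)=e_1\cos\theta_ks+e_2\sin\theta_ks$ with $e_1,e_2$ orthonormal. Let $\omega_l=0$, and let particle $k$ follow the free trajectory $Re(s)+a\cos\theta_ks$. This trajectory is within $O(s^2)$ of $a+Re(s)$. Hence, uniformly in $R\neq0$,
\begin{align}\label{eq:circle}
J_{kl}^t=\operatorname{sgn}(R)\,v'(|R|)\int_0^te(s)\,ds+O(t^3),
\end{align}
and there is no error term if $a=0$. As $R$ varies, the initial data run through an affine line. On such a line, every levee, and hence every element of $\CR$, has equal limits at the two ends. Therefore $\limsup_{R\to\infty}|v'(R)|=O(t^2)$, and we let $t\to0$.

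(c) For sufficiency we may assume $b=0$. The functions $x_{kl}(\cdot,\omega)$ form a finite dimensional space $\mathcal T$ of real analytic functions that contains no nonzero constant. It is enough to show that $\gamma\mapsto\int_0^tV'(\gamma(s))\,ds$ vanishes at infinity on $\mathcal T$, for then $J^t_{kl}$ is a levee.

Consider $R_n\gamma_n$ with $R_n\to\infty$ and $\gamma_n\to\gamma\neq0$. Neighbourhoods of total length $\epsilon$ of the finitely many zeros of $\dot\gamma$ contribute at most $\epsilon\sn{V'}$ to the integral. On the remaining intervals, write $V'(R_n\gamma_n)=(R_n\dot\gamma_n)^{-1}\frac d{ds}V(R_n\gamma_n)$ and integrate by parts. Their contribution is $O(R_n^{-1}\sup_{|x|\leq CR_n}|V(x)|)$, which tends to zero.

For necessity, let $\omega_l=0$. An element of $\CR(\R^2)$ has a limit along every ray from the origin. Approximation by levees shows that this limit is the same for all but countably many rays. So
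\[
F(a,t)=\lim_{R\to\infty}\int_a^{a+t}V'(R\sin\theta_ks)\,ds
\]
exists and, for fixed $t$, takes one value for all but countably many $a$. Since $V'$ is bounded, $F$ is Lipschitz. It is therefore independent of $a$ and additive in $t$, say $F=bt$. Thus $V'(R\sin\theta_k\,\cdot\,)\to b$ in the weak* topology of $L^\infty$. Testing against $\theta_k\cos\theta_ks$ on $[0,\pi/(2\theta_k)]$ and on $[-\pi/(2\theta_k),0]$ gives $V(\pm R)/(\pm R)\to b$.
\end{proof}

\subsection{Time evolution for singular potentials}
The flow of a singular potential is not defined everywhere, so invariance should be understood up to null sets. Even in this sense it fails. No extra coordinate is needed here.

\begin{theorem}\label{thm:coulomb}
Let $\Sigma\subset\R^n$ be a closed null set and $U\in C^2(\R^n\setminus\Sigma)$. Suppose that almost every solution of Hamilton's equations exists for all times. If $f\circ\Phi^t$ agrees almost everywhere with an element of $\CR(X)$ for all $t\in\R$ and $f\in\Cc(X)$, then $U$ is bounded on bounded subsets of $\R^n\setminus\Sigma$.
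\end{theorem}
\begin{proof}
Let $\alpha^t(f)$ be the element in question. It is uniformly continuous, and it is integrable by Liouville's theorem. Hence it vanishes at infinity. So $\alpha^t$ extends to a one-parameter group of automorphisms of $C_0(X)$.

This group is strongly continuous, by the following standard argument. For $f,g\in C_0(X)$, the function
\[
t\mapsto\sn{\alpha^t(f)-g}=\sup_{\|h\|_{L^1}\leq1}\Big|\int(f\circ\Phi^t-g)\,h\Big|
\]
is lower semicontinuous. As $g$ runs through a countable dense set, the closed sets $\{t:\sn{\alpha^t(f)-g}\leq\epsilon\}$ cover $\R$. One of them contains an interval, which gives $\sn{\alpha^t(f)-f}\leq2\epsilon$ for small $t$.

By Gelfand duality, $\alpha^t$ is the pull-back by a jointly continuous flow $\Psi^t$ on all of $X$. For almost every $x$ we have $\Psi^tx=\Phi^tx$ for all rational $t$, and hence for all $t$. Therefore $\Psi^t$ preserves Lebesgue measure, and $H\circ\Psi^t=H$ almost everywhere. By continuity, the identity $q(t)=q(0)+\int_0^tM^{-1}p(s)\,ds$ holds on every orbit of $\Psi$.

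Let $Z\subseteq\Sigma$ be the closed set of points near which $U$ is unbounded. Then $\R^n\times Z$ is the set of points near which $H$ is essentially unbounded, so it is invariant under $\Psi$. Suppose that $Z\neq\emptyset$. Choose $q_1\notin Z$ and a point $q_0\in Z$ nearest to $q_1$. The orbit of $(M(q_1-q_0),q_0)$ has position $q_0+t(q_1-q_0)+o(t)$. For small $t>0$ this is a point of $Z$ closer to $q_1$, a contradiction.
\end{proof}

In particular, $\CR(\Omega_\Lambda)$ is not preserved when two or more particles interact through a repulsive Coulomb or a Lennard-Jones potential, whatever their masses and force constants. In these cases conservation of energy prevents collisions and gives global solutions. The same conclusion holds for attractive Coulomb potentials whenever the flow is defined almost everywhere.

\section{Infinite dimensional dynamical systems}\label{sec:infinite}
We now state the main theorem. By Remark \ref{rem:compare}, it contains the theorems on the existence of the dynamics on $\CR(\Omega)$ in \cite[Section 4]{NV} and \cite{KV}.

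\begin{theorem}\label{thm:main}
Let $\Gamma$ be countably infinite, let $m_k>0$ and $\nu_k\geq0$, and let Assumption \ref{ass} hold. Then the limit
\[
\alpha^t(f)=\lim_{\Lambda\nearrow\Gamma}\alpha_\Lambda^t(f)
\]
exists in the supremum norm for all $t\in\R$ and $f\in\CR(\Omega)$. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $\alpha^t(\CR(\Omega))\subseteq\CR(\Omega)$ for all $t$;
\item[(b)] $\alpha_\Lambda^t(\CR(\Omega))\subseteq\CR(\Omega)$ for all $t$ and all $\Lambda\Subset\Gamma$;
\item[(c)] every pair $k,l$ is admissible.
\end{itemize}
If these conditions hold, $(\alpha^t)_{t\in\R}$ is a one-parameter group of *-automorphisms of $\CR(\Omega)$. They hold in particular if every $\nabla V_{kl}$ vanishes at infinity.
\end{theorem}

For the proof we study the deviation from the free motion,
\[
z_k^\Lambda(t)=(w_k^\Lambda(t),u_k^\Lambda(t))=(\Phi_\Lambda^t\omega-\Phi_0^t\omega)_k,
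\]
as a function of $\omega$. It vanishes for $k\notin\Lambda$. For $k,l\in\Lambda$, the impulse along the true motion is
\[
I_{kl}^\Lambda(t)=\int_0^t\nabla V_{kl}\big(x_{kl}(s)+u_k^\Lambda(s)-u_l^\Lambda(s)\big)\,ds.
\]
Hamilton's equations give, for $k\in\Lambda$,
\begin{align}
w_k^\Lambda(t)&=-\nu_k\int_0^tu_k^\Lambda(s)\,ds-\sum_{l\in\Lambda}I_{kl}^\Lambda(t),\label{eq:w}\\
u_k^\Lambda(t)&=-\frac1{m_k}\sum_{l\in\Lambda}\int_0^t\cos(\theta_k(t-s))\,I_{kl}^\Lambda(s)\,ds
=-\sum_{l\in\Lambda}\int_0^tG_k(t-s)\,\dot I_{kl}^\Lambda(s)\,ds.\label{eq:u}
\end{align}
Here $G_k(t)=\sin(\theta_kt)/(m_k\theta_k)$, read as $t/m_k$ if $\theta_k=0$. For $t\geq0$ we have
\[
|G_k(t)|\leq\gamma_k(t):=\min\{t/m_k,\ (m_k\nu_k)^{-1/2}\}.
\]
In case (A) we put $\rho_k=0$ and $\lambda_{kl}=\bar L_{kl}$. In case (B) we put $\lambda_{kl}=L_{kl}$. In both cases $\sum_l\lambda_{kl}e^{\rho_l}<\infty$ for each $k$.

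\begin{lemma}\label{lem:apriori}
For each $k$, the sum $\sum_l\sn{J_{kl}^t}$ is locally bounded in $t$. There are $T\in(0,1]$ and $C_0\geq1$ such that
\[
\sn{u_k^\Lambda(t)}\leq C_0\,t\,e^{\rho_k/2}\qquad(0\leq t\leq T)
\]
for all $k$ and $\Lambda$. In case (A), we may also arrange that $C_0T=1/4$ and $\sum_l\bar L_{kl}\leq C_0m_k$.
\end{lemma}
\begin{proof}
In case (B), use \eqref{eq:B1}, the second formula in \eqref{eq:u}, and the bound $(m_k+\sqrt{m_k\nu_k})\gamma_k(1)\leq2$.

In case (A), the supremum in that condition is locally bounded in $t$, by \eqref{eq:cocycle} and Lemma \ref{lem:cocycle}(a). Let $C_0\geq1$ bound it on $[0,1]$, and put $T=1/(4C_0)$. Fix $\omega$ and $\Lambda$, and let $a(t)=\max_k\max_{s\leq t}\|u_k^\Lambda(s)\|$. As long as $a(t)\leq1/2$, we have $\|I_{kl}^\Lambda(s)-J_{kl}^s\|\leq\bar L_{kl}$ for $s\leq t$. The first formula in \eqref{eq:u} then gives $a(t)\leq C_0t$. Since $a$ is continuous and $C_0T<1/2$, this bound persists on $[0,T]$.
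\end{proof}

In case (A), the argument of $\nabla V_{kl}$ thus stays in the unit ball around $x_{kl}(s)$. In both cases we conclude that, for $0\leq t\leq T$,
\begin{align}\label{eq:r}
\sn{I_{kl}^\Lambda(t)-J_{kl}^t}\leq r_{kl}(t):=C_0\,t\,\min\{\lambda_{kl},tL_{kl}\}\,(e^{\rho_k/2}+e^{\rho_l/2}).
\end{align}
For each $k$ we have $\sum_lr_{kl}(T)<\infty$. By dominated convergence, $\sum_lr_{kl}(t)=o(t)$ as $t\downarrow0$.

The next lemma replaces Gronwall's inequality when the couplings grow.

\begin{lemma}\label{lem:osgood}
Let $c_n>0$ and $\sum_n1/c_n=\infty$. Let $b:[0,T]\to[0,\infty)$ be nondecreasing, and suppose that
\[
b(t)\leq\max\Big\{e^{-n},\ \int_0^t\big(c_n^2(t-s)+c_n\big)\,b(s)\,ds\Big\}
\]
for all $n\in\mathbb N$ and $t\in[0,T]$. Then $b=0$.
\end{lemma}
\begin{proof}
Suppose that $b(T)>e^{-n_0}$. For $n\geq n_0$ put $t_n=\inf\{t:b(t)>e^{-n}\}$. This sequence is nonincreasing. We have $b\leq e^{-n}$ on $[0,t_n)$, so $b$ vanishes to the left of $\lim t_n$. By the hypothesis and continuity of the integral,
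\[
e^{-n}\leq\int_0^{t_n}\big(c_n^2(t_n-s)+c_n\big)\,b(s)\,ds.
\]
Split this integral at the points $t_{n+i}$. With $d_{n,i}=t_n-t_{n+i+1}$ and $y_n=c_n\sum_{i\geq0}e^{-i/2}d_{n,i}$, we obtain
\[
1\leq\sum_{i\geq0}e^{-i}\big((c_nd_{n,i})^2+c_nd_{n,i}\big)\leq y_n^2+y_n.
\]
Hence $y_n\geq1/2$. Telescoping gives $\sum_nd_{n,i}\leq(i+1)T$, and therefore
\[
\sum_{n\geq n_0}\frac1{c_n}\leq2T\sum_{i\geq0}(i+1)e^{-i/2}<\infty,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:limit}
For every $t\in\R$, each coordinate of $\Phi_\Lambda^t$ converges uniformly on $\overline\Omega$ as $\Lambda\nearrow\Gamma$. The limits $\Phi^t$ form a one-parameter group.
\end{proposition}
\begin{proof}
First let $0\leq t\leq T$. For $K\Subset\Gamma$ define
\[
\delta_k^K(t)=\sup_{\Lambda,\Lambda'\supseteq K}\ \sup_{0\leq s\leq t}\sn{u_k^\Lambda(s)-u_k^{\Lambda'}(s)},\qquad
\tau_k^K(t)=\sum_{l\notin K}\big(\sn{J_{kl}^t}+r_{kl}(t)\big).
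\]
Let $K$ increase to $\Gamma$ along a sequence. The functions $\delta_k^K$ are bounded by $2C_0e^{\rho_k/2}$ and decrease to a limit $\delta_k$. The functions $\tau_k^K$ are bounded on $[0,T]$ and decrease pointwise to zero.

Subtract the equations \eqref{eq:u} for $\Lambda,\Lambda'\supseteq K\ni k$. By the first formula and \eqref{eq:r}, the terms with $l\notin K$ contribute at most $2m_k^{-1}\int_0^T\tau_k^K$, which tends to zero. We estimate the terms with $l\in K$ by the Lipschitz bounds and pass to the limit by dominated convergence.

In case (A), the first formula in \eqref{eq:u} gives
\[
\delta_k(T)\leq\frac T{m_k}\sum_l\bar L_{kl}\big(\delta_k(T)+\delta_l(T)\big)\leq\frac12\sup_l\delta_l(T).
\]
The supremum is finite, so all $\delta_k$ vanish.

In case (B), the second formula gives
\[
\delta_k(t)\leq\int_0^t\gamma_k(t-s)\sum_lL_{kl}\big(\delta_k(s)+\delta_l(s)\big)\,ds.
\]
Put $b_k=e^{-\rho_k}\delta_k/(2C_0)$, $b=\sup_kb_k$ and $c_n=c(2n)$. If $\rho_k>2n$, then $b_k\leq e^{-n}$. If $\rho_k\leq2n$, then \eqref{eq:B2} and the definition of $\gamma_k$ yield
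\[
b_k(t)\leq\int_0^t\big(c_n^2(t-s)+c_n\big)\,b(s)\,ds.
\]
Since $c$ is nondecreasing, $\sum_n1/c_n=\infty$. By Lemma \ref{lem:osgood}, all $\delta_k$ vanish in this case too.

For the momenta, \eqref{eq:w} gives
\[
\sn{w_k^\Lambda(t)-w_k^{\Lambda'}(t)}\leq\nu_k\delta_k^K(T)+\sum_l\lambda_{kl}\big(\delta_k^K(T)+\delta_l^K(T)\big)+2\tau_k^K(t),
\]
and the right-hand side tends to zero. This proves convergence for $0\leq t\leq T$. Reversing the momenta gives it for $|t|\leq T$.

Each coordinate of $\Phi_\Lambda^s$ is a Lipschitz function of finitely many coordinates. So if convergence holds at time $s$, then $\xi\circ\Phi^s$ is uniformly continuous for every coordinate $\xi$. If it also holds at time $t$, then
\[
\sn{\xi\circ\Phi_\Lambda^{s+t}-\xi\circ\Phi^s\circ\Phi^t}
\leq\sn{\xi\circ\Phi_\Lambda^s-\xi\circ\Phi^s}+\sn{\xi\circ\Phi^s\circ\Phi_\Lambda^t-\xi\circ\Phi^s\circ\Phi^t}\to0.
\]
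This proves convergence for all times, together with the group law.
\end{proof}

Write $(w_k(t),u_k(t))$ for the limit of $z_k^\Lambda(t)$, and put $J_k^t=\sum_lJ_{kl}^t$. From Lemma \ref{lem:apriori}, \eqref{eq:w} and \eqref{eq:r} we obtain, for each $k$,
\begin{align}\label{eq:first}
\sn{u_k(t)}=O(t),\qquad\sn{w_k(t)+J_k^t}=o(t)\qquad(t\downarrow0).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:limit} and uniform continuity of $f$, the limit exists and equals $f\circ\Phi^t$. If (c) holds, apply Theorem \ref{thm:finite}(c) to $H_\Lambda$, with $Q$ the pinning potential. It shows that $\Phi_\Lambda^t$ is almost linear, which gives (b). Clearly (b) implies (a). By the group law, (a) implies that the $\alpha^t$ form a group of *-automorphisms. The last assertion is Proposition \ref{prop:admissible}(a).

It remains to derive (c) from (a). We first show that $w_k(t)\in\CR(\Omega)$ for $0\leq t\leq T$, using a distant particle as the extra coordinate. Let $\xi$ be a component of $p_k$, and let $w$ and $w^\Lambda$ be the corresponding components of $w_k(t)$ and $w_k^\Lambda(t)$. These are bounded functions.

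Given $\epsilon>0$, choose $\Lambda\ni k$ with $\sn{w-w^\Lambda}\leq\epsilon$, and a site $k'\notin\Lambda$. Let $\eta$ be a nonzero multiple of a component of $q_{k'}$, so small that $\sn{\eta\circ\Phi^t-\eta\circ\Phi_0^t}\leq\epsilon$. Put $\zeta=(\xi+\eta)\circ\Phi_0^t$, choose $e\in\Omega_{\{k'\}}$ with $\zeta(e)=1$, and define $S\omega=\omega-\zeta(\omega)e$. Then $\zeta\circ S=0$ and $w^\Lambda\circ S=w^\Lambda$. It follows that
\[
\phi:=(\xi+\eta)\circ\Phi^t\circ S\qquad\text{satisfies}\qquad\sn{\phi-w}\leq3\epsilon.
\]
By (a), $g\circ\phi\in\CR(\Omega)$ for all $g\in\Cc(\R)$. Since $\phi$ is bounded, $\phi\in\CR(\Omega)$. As $\epsilon$ was arbitrary, $w\in\CR(\Omega)$.

Now \eqref{eq:first} and Lemma \ref{lem:cocycle}(b) give $J_k^t\in\CR(\Omega)$ for all $k$ and $t$. To isolate one pair, restrict to $\Omega_{\{k,l\}}$ and write its points as $(\omega_k,\omega_l)$. Using $J_{lk}^t=-J_{kl}^t$, we find
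\begin{align}\label{eq:isolate}
J_{kl}^t(\omega_k,\omega_l)=J_k^t(\omega_k,\omega_l)-J_k^t(\omega_k,0)-J_l^t(\omega_k,0)+\text{constant}.
\end{align}
Hence every pair is admissible.
\end{proof}

\section{Optimality of the assumptions}\label{sec:optimal}
In the first two subsections, $\Gamma=\Z^\ell$, $m_k=m$, $\nu_k=\nu$ and $\theta=\sqrt{\nu/m}$. Adding the same free motion to all particles leaves their relative positions unchanged. So for every constant configuration $\bar y=(y)_{k\in\Gamma}$ with $y\in\R^{2d}$,
\begin{align}\label{eq:galilei}
\Phi_\Lambda^t(\omega+\bar y)=\Phi_\Lambda^t\omega+\Phi_0^t\bar y.
\end{align}

\subsection{The decay of the couplings}
Let $\Z^\ell\subset\R^d$ be the set of pinning points, so that particle $k$ is located at $k+q_k$. The following model is that of \cite[Section 2.5]{NV}. The exponent $1/2$ arises because an oscillator pinned at distance $r$ from a given unit ball spends time at most of order $r^{-1/2}$ per period in that ball.

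\begin{theorem}\label{thm:regulator}
Let $\nu>0$. Let $V\in C^2(\R^d)$ be even and nonconstant, and suppose that
\[
\|\nabla V(x)\|+\|\nabla^2V(x)\|\leq C(1+\|x\|)^{-\beta}
\]
for some $\beta>1$. Let $j:\Z^\ell\to\R$ be even with $j(0)=0$, and put $V_{kl}(x)=j(k-l)V(x+k-l)$. Then $\alpha_\Lambda^t(f)$ converges in norm for all $t\in\R$ and $f\in\CR(\Omega)$ if and only if
\begin{align}\label{eq:j}
\sum_{n\neq0}\frac{|j(n)|}{\sqrt{\|n\|}}<\infty.
\end{align}
In that case the limit is a one-parameter group of *-automorphisms of $\CR(\Omega)$.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} Let $n=l-k\neq0$. We claim that for every $\omega$ and $R>0$,
\[
\big|\{s\in[0,1]:\|x_{kl}(s)-n\|\leq R\}\big|\leq C\sqrt{R/\|n\|}.
\]
We may assume that $R\leq\|n\|/2$ and that the set is nonempty. The component of $x_{kl}(s)$ along $n$ then has the form $a\cos(\theta s+\varphi)$ with $a\geq\|n\|/2$. On the set, the cosine lies in an interval of length at most $4R/\|n\|$. The claim follows because $\arccos$ is H\"older continuous with exponent $1/2$.

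Summing over dyadic $R\geq1$ gives $\int_0^1(1+\|x_{kl}(s)-n\|)^{-\beta}ds\leq C\|n\|^{-1/2}$. Hence $\bar L_{kl}+\sn{J_{kl}^t}\leq C_t|j(n)|\,\|n\|^{-1/2}$. So \eqref{eq:j} implies (A), and Theorem \ref{thm:main} applies.

\emph{Necessity, step 1: a uniform bound.} Fix $t$, a coordinate $\xi$ at the site $0$, and a continuous $g$ supported in $[-1,1]$ with $g(0)=1$. By assumption there is $K$ such that
\[
\sn{g\circ\xi\circ\Phi_\Lambda^t-g\circ\xi\circ\Phi_K^t}<1\qquad(\Lambda\supseteq K).
\]
Thus $|\xi\circ\Phi_\Lambda^t-\xi\circ\Phi_K^t|\leq1$ wherever $\xi\circ\Phi_K^t=0$. By \eqref{eq:galilei}, this inequality holds everywhere. The forces within $K$ are bounded, so $z_0^K(t)$ is bounded. Choosing one $K$ for all $2d$ coordinates, we get $\sup_{\Lambda\supseteq K}\sn{z_0^\Lambda(t)}<\infty$.

Next, for $|t|\leq1/\theta$ and $0\in\Lambda\subseteq\Lambda'$, we have $\sn{z_0^\Lambda(t)}\leq\sn{z_0^{\Lambda'}(t)}$. To see this, fix the initial data in $\Lambda$, and start the particles of $\Lambda'\setminus\Lambda$ at rest with displacement $Re$, where $e$ is a unit vector. All particles stay within a distance of their free trajectories that is independent of $R$. As $R\to\infty$, the forces between $\Lambda$ and $\Lambda'\setminus\Lambda$ therefore tend to zero uniformly for $|s|\leq1/\theta$. By Gronwall's inequality, the motion in $\Lambda$ converges to that under $\Phi_\Lambda$.

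So $N(t)=\sup_\Lambda\sn{z_0^\Lambda(t)}$ is finite for $|t|\leq1/\theta$. The identity
\[
z_0^\Lambda(s+t)=\Phi_0^s\,z_0^\Lambda(t)+z_0^\Lambda(s)\circ\Phi_\Lambda^t
\]
shows that $N$ is finite everywhere. By Lemma \ref{lem:cocycle}(a) it is locally bounded. Put $t=1/\theta$. Translation invariance and $m\dot u_k^\Lambda=w_k^\Lambda$ now give $\sn{w_k^\Lambda(s)}\leq C$ and $\sn{u_k^\Lambda(s)}\leq Cs$, for all $k$, $\Lambda$ and $0\leq s\leq t$. By \eqref{eq:w},
\begin{align}\label{eq:sumI}
\sup_{\Lambda\ni0}\Big\|\sum_{l\in\Lambda}I_{0l}^\Lambda(t)\Big\|_\infty<\infty.
\end{align}

\emph{Necessity, step 2: the impulse at a turning point.} Fix $x\in\R^d$. Start all particles of $\Lambda$ at rest, with $q_0=0$ and $q_l=-l-x$ for $l\neq0$. By step 1,
\[
I_{0l}^\Lambda(t)=j(l)\int_0^t\nabla V\big(x-(1-\cos\theta s)\,l+O(s)\big)\,ds,
\]
where the error is uniform in $l$ and $\Lambda$. Substitute $\theta s=\sigma\sqrt{2/\|l\|}$. Since $1-\cos\theta s\geq\theta^2s^2/3$ on $[0,t]$, the integrand is dominated by a constant times $(1+\sigma^2)^{-\beta}$. Therefore, as $\|l\|\to\infty$ and uniformly in $\Lambda$,
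\begin{align}\label{eq:turning}
I_{0l}^\Lambda(t)=\frac{\sqrt2\,j(l)}{\theta\sqrt{\|l\|}}\Big(a\big(l/\|l\|,x\big)+o(1)\Big),\qquad a(e,x):=\int_0^\infty\nabla V(x-\sigma^2e)\,d\sigma.
\end{align}

For each unit vector $e$ there is an $x$ with $a(e,x)\neq0$. Otherwise, polar coordinates would give
\[
0=\int_0^\infty a(e,x-\tau^2e)\,d\tau=\frac\pi4\int_0^\infty\nabla V(x-re)\,dr
\]
for all $x$, where the integrals converge absolutely because $\beta>1$. Differentiation along $e$ would then give $\nabla V=0$.

Since $a$ is continuous, the unit sphere is covered by finitely many sets $O$, each having vectors $x,v$ with $v\cdot a(e,x)\geq1$ for all $e\in O$. Fix one of them. Let $\Lambda\setminus\{0\}$ be any finite set of sufficiently distant sites $l$ with $l/\|l\|\in O$, on which $j$ has constant sign. By \eqref{eq:sumI} and \eqref{eq:turning}, the sum of $|j(l)|\,\|l\|^{-1/2}$ over this set is bounded independently of the set. This proves \eqref{eq:j}.
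\end{proof}

\subsection{Crystals with arbitrary Lipschitz forces}
Now let the potentials $V_{kl}=V_{0,l-k}$ satisfy (i) and (ii) of Assumption \ref{ass}, and suppose only that
\begin{align}\label{eq:wellposed}
\sum_l\big(L_{0l}+\|\nabla V_{0l}(0)\|\big)<\infty.
\end{align}
This allows unbounded forces, including harmonic couplings. The Hamiltonian vector field $\mathcal X$ is then globally Lipschitz on $\ell^\infty=\ell^\infty(\Z^\ell,\R^{2d})$, and so it has a flow $\Psi^t$ on that space.

\begin{theorem}\label{thm:crystal}
Under \eqref{eq:wellposed}, the following are equivalent:
\begin{itemize}
\item[(a)] $f\circ\Psi^t|_\Omega\in\CR(\Omega)$ for all $t\in\R$ and $f\in\CR(\Omega)$;
\item[(b)] every pair is admissible, and $\sum_l\sn{J_{0l}^t}<\infty$ for all $t\in\R$.
\end{itemize}
If $d\geq2$ and $V_{0l}(x)=v_l(\|x\|)$, these conditions hold if and only if every $v_l'$ vanishes at infinity and $\sum_l\sn{v_l'}<\infty$.
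\end{theorem}
\begin{proof}
Let $\omega\in\ell^\infty$ and let $\Lambda_n$ increase to $\Gamma$. Both $\Phi_{\Lambda_n}^t\omega$ and $\Psi^t\pi_{\Lambda_n}\omega$ converge to $\Psi^t\omega$ at every site. Indeed, these trajectories are uniformly bounded on bounded time intervals. By \eqref{eq:wellposed} and Fatou's lemma, the quantity $\delta(t)=\sup_k\limsup_n(\text{distance at site }k)$ satisfies $\delta(t)\leq C|\int_0^t\delta(s)\,ds|$, so it vanishes.

Since (b) implies (A), Theorem \ref{thm:main} now shows that (b) implies (a). We also see that (a) implies $f\circ\Psi^t\in\CR(\ell^\infty)$. Assume (a) from now on.

\emph{The flow is almost linear.} The flow $\Psi^t$ also satisfies \eqref{eq:galilei}. Given a coordinate $\xi$, choose $\bar y$ with $\xi(\Phi_0^t\bar y)=-1$. Then
\[
g(\xi(\Psi^t\omega)-r)=(g\circ\xi\circ\Psi^t)(\omega+r\bar y),
\]
and this function of $(\omega,r)$ lies in $\CR(\ell^\infty\oplus\R)$. By Lemma \ref{lem:rigid}(b), $\Psi^t=A_t+z^t$ is almost linear. By translation invariance, $A_t$ is convolution with a finitely supported matrix valued kernel, and $z^t:\ell^\infty\to\ell^\infty$ is bounded. The $A_t$ form a one-parameter group.

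\emph{The linear part is the free flow.} We have $\Psi^t\omega=\omega+t\mathcal X(\omega)+O(t^2(1+\|\omega\|))$ in $\ell^\infty$. Hence
\[
\limsup_{R\to\infty}\big\|R^{-1}\mathcal X(R\omega)-t^{-1}(A_t-1)\omega\big\|\leq C|t|\,\|\omega\|\qquad(0<|t|\leq1).
\]
It follows that $t^{-1}(A_t-1)$ converges in operator norm as $t\to0$. Its limit $A$ satisfies $A_t=e^{tA}$ and $A\omega=\lim_RR^{-1}\mathcal X(R\omega)$.

Displacing a single particle, we see that $R^{-1}\nabla V_{0l}(Rx)$ converges to a linear map $Q_lx$. The matrix $Q_l$ is symmetric, because this map is a locally uniform limit of gradients. Moreover $Q_{-l}=Q_l$ and $\|Q_l\|\leq L_{0l}$. Thus $A(p,q)=(-Dq,p/m)$, where $D$ is the convolution operator with the continuous symmetric symbol
\[
\hat D(\vartheta)=\nu+\sum_lQ_l\,(1-\cos(l\cdot\vartheta)).
\]

There is a finite set that contains the support of the kernel of $A_t$ for uncountably many $t$. Since the kernel is analytic in $t$, it does so for all $t$. All powers of $A$ therefore lie in one finite dimensional space, and so $D$ satisfies a polynomial equation. The eigenvalues of $\hat D(\vartheta)$ then lie in a finite set, and by continuity they are constant. As $\hat D(0)=\nu$, we get $D=\nu$ and $A_t=\Phi_0^t$.

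\emph{The impulses.} By Lemma \ref{lem:cocycle}(a), $\sn{z^t}$ is locally bounded. Write $z^t_k=(w_k(t),u_k(t))$. The equations of motion and \eqref{eq:wellposed} give $\sup_k\sn{u_k(\tau)}=O(\tau)$ and then $\sn{w_k(\tau)+J_k^\tau}=O(\tau^2)$. Here $J_k^\tau=\sum_lJ_{kl}^\tau$ converges pointwise on $\ell^\infty$. Lemma \ref{lem:cocycle}(b) gives $J_k^t\in\CR(\ell^\infty)$, and \eqref{eq:isolate} shows that every pair is admissible.

On $\{\omega_0=0\}$, the terms of the bounded function $J_0^t=\sum_lJ_{0l}^t$ depend on separate variables. For each component, their oscillations are therefore summable. Now $J_{0l}^t$ depends only on $\omega_0-\omega_l$, and the values $J_{0l}^t(0)=t\nabla V_{0l}(0)$ are absolutely summable. This proves (b).

The last assertion follows from Proposition \ref{prop:admissible}(b) and from \eqref{eq:circle} with $a=0$.
\end{proof}

\subsection{The growth of the couplings}
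For nearest neighbour interactions on $\Z^\ell$ with unit masses, we may take $\rho_k=\|k\|$ in (B) and let $c(r)$ be a multiple of $(1+r)\log(e+r)$. This allows Lipschitz constants of order $\|k\|^2\log^2\|k\|$. The integral condition on $c$ cannot be weakened.

\begin{proposition}\label{prop:chain}
Let $c:[0,\infty)\to[1,\infty)$ be nondecreasing with $\int_0^\infty dr/c(r)<\infty$. There is a chain with $d=1$, $m_k=\nu_k=1$ and nearest neighbour potentials in $\Cc^\infty(\R)$ that satisfies \eqref{eq:B1} and \eqref{eq:B2}, but for which $\alpha_\Lambda^1(f)$ fails to converge in norm for some local $f\in\CR(\Omega)$.
\end{proposition}
\begin{proof}
Choose $k_0\geq0$ with $\sum_{k\geq k_0}6/c(k)\leq1/2$. Let $\Gamma=\{k_0,k_0+1,\dots\}$ and $\rho_k=k$, and put $a_k=12/c(k)^2\leq1$. Choose $\psi_k\in\Cc^\infty(\R)$ with integral zero such that
\[
|\psi_k|\leq1,\quad|\psi_k'|\leq2/a_k,\quad\psi_k(0)=0,\quad\psi_k\geq0\text{ on }[0,8],\quad\psi_k=1\text{ on }[a_k,8].
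\]
Put $V_{k,k+1}(x)=-\int_{-\infty}^{(-1)^kx}\psi_k$. Then \eqref{eq:B1} and \eqref{eq:B2} hold, since $L_{k,k+1}\leq c(k)^2/6$. In the variables $y_k=(-1)^kq_k$, the equations of motion in $\Lambda_N=\{k_0,\dots,N\}$ are
\[
\ddot y_k+y_k=\psi_{k-1}(y_{k-1}+y_k)+\psi_k(y_k+y_{k+1}),
\]
with the terms for missing bonds omitted.

Let $N>k_0$, and let all initial data vanish except $y_N(0)=2$. The Picard iteration for Duhamel's formula preserves the bounds $0\leq y_k\leq4$ on $[0,1]$. Hence all terms on the right-hand side are nonnegative there. Call the bond $(k,k+1)$ saturated when $\psi_k(y_k+y_{k+1})=1$. Since $y_N\geq2\cos1>1$, the last bond is saturated on $[0,1]$.

If $(k,k+1)$ is saturated on $[\tau,1]$, then $y_k(t)\geq1-\cos(t-\tau)\geq(t-\tau)^2/3$ on that interval. So $(k-1,k)$ is saturated from time $\tau+6/c(k-1)$ on. By induction, the first bond is saturated on $[1/2,1]$, and $y_{k_0}(1)\geq1/12$.

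Under $\Phi_{\Lambda_{N-1}}$, the same initial data give $y_{k_0}\equiv0$. Take $f=g(q_{k_0})$ with $g$ continuous, $g(0)=1$ and $g=0$ outside $(-1/12,1/12)$. Then $\sn{\alpha_{\Lambda_N}^1(f)-\alpha_{\Lambda_{N-1}}^1(f)}\geq1$ for all $N>k_0$.
\end{proof}

\section{Strong continuity}\label{sec:strong}
We return to general $\Gamma$, $m_k$ and $\nu_k$, and define
\[
\mathfrak M=\overline{\operatorname{span}}\,\{g\circ P\text{ a levee on }\Omega:\ \Phi_0^t(\ker P)=\ker P\text{ for all }t\}.
\]
This is a unital C*-subalgebra of $\CR(\Omega)$ that depends only on the masses and force constants. We first relate it to the free dynamics. The maps $E_V$ in the proof are the limits at infinity studied in \cite[Section 2]{vN}; see \cite{GI} for their quantum counterparts.

\begin{lemma}\label{lem:M}
For $f\in\CR(\Omega)$, the following are equivalent:
\begin{itemize}
\item[(a)] $f\in\mathfrak M$;
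\item[(b)] $\sn{f\circ\Phi_0^t-f}\to0$ as $t\to0$;
\item[(c)] $f(\Phi_0^{r/R}(a+Rv))-f(a+Rv)\to0$ as $R\to\infty$, for all $a,v\in\Omega$ and $r\in\R$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\ker P$ is invariant, then $\Phi_0^t$ induces a continuous linear flow on the range of $P$. Such a flow acts strongly continuously on $C_0$. So (a) implies (b), and (b) clearly implies (c).

Assume (c). Since $f\circ\pi_\Lambda\to f$, it suffices to work on $X=\Omega_\Lambda$, where $\Phi_0^t=e^{tA}$. For $v\in X$ put $(E_vf)(a)=\lim_{R\to\infty}f(a+Rv)$. The map $E_v$ fixes a levee $g\circ P$ if $Pv=0$ and annihilates it otherwise. Thus the $E_v$ are commuting *-endomorphisms of $\CR(X)$. For a subspace $V$, let $E_V$ be their product over a finite spanning set of $V$. It fixes the levees with $V\subseteq\ker P$ and annihilates the others.

We have $\Phi_0^{r/R}(a+Rv)=a+rAv+Rv+O(1/R)$. So (c) says that $(E_vf)(a+rAv)=(E_vf)(a)$. Letting $r\to\infty$ gives $E_{Av}E_vf=E_vf$. Hence $E_Vf=E_{V+AV}f$ for every $V$. By iteration, $E_Vf=E_{\tilde V}f$, where $\tilde V$ is the smallest $A$-invariant subspace containing $V$.

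Every character of $\CR(X)$ has the form $h\mapsto(E_Vh)(a)$. Indeed, in the notation of the proof of Lemma \ref{lem:integral}, take $V=E^\perp$, let $a$ represent $y|_E$, and compare the values on generators. Suppose that the characters given by $(a,V)$ and $(b,W)$ agree on the levees with invariant kernel. Testing on levees with kernels $\tilde V$ and $\tilde W$ gives $\tilde V=\tilde W$ and $a-b\in\tilde V$. The two characters then agree on $f$. By the Stone--Weierstrass theorem, $f\in\mathfrak M$.
\end{proof}

\begin{theorem}\label{thm:strong}
Let Assumption \ref{ass} hold and let every pair be admissible. Then
\[
\Big\{f\in\CR(\Omega):\lim_{t\to0}\sn{\alpha^t(f)-f}=0\Big\}=\mathfrak M.
\]
In particular, $(\mathfrak M,\alpha|_{\mathfrak M})$ is a C*-dynamical system, and $\mathfrak M$ contains every subalgebra on which $\alpha$ is strongly continuous.
\end{theorem}
\begin{proof}
We show that $\sn{J_k^t}\to0$ as $t\to0$, for each $k$. By \eqref{eq:first} and time reversal, this gives $\sn{\alpha^t(f)-f\circ\Phi_0^t}\to0$ for every $f\in\CR(\Omega)$. The equality then follows from Lemma \ref{lem:M}, and its left-hand side is invariant under $\alpha$.

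In case (B) the required limit is immediate. The following argument also covers unbounded forces. With $\omega_l=0$ and $\omega_k=(0,x)$, we have $J_{kl}^t=t\nabla V_{kl}(x)+O(t^3\|x\|)$. Since $J_{kl}^t$ is bounded for each $t$, this shows that $\nabla V_{kl}(x)=o(\|x\|)$. Consequently $J_{kl}^{r/R}(a+Rv)\to0$ as $R\to\infty$, for all $a$, $v$ and $r$.

By Lemmas \ref{lem:integral} and \ref{lem:apriori}, the functions $F_{kl}=\int_0^1J_{kl}^s\,ds$ belong to $\CR(\Omega)$, and $F_k=\sum_lF_{kl}$ converges in norm. From \eqref{eq:cocycle},
\[
F_{kl}\circ\Phi_0^t-F_{kl}+J_{kl}^t=\int_1^{1+t}J_{kl}^s\,ds-\int_0^tJ_{kl}^s\,ds.
\]
The norms of the right-hand sides, summed over $l$, are $O(t)$. Hence $F_{kl}$ satisfies condition (c) of Lemma \ref{lem:M}, and so $F_k\in\mathfrak M$. Summing the identity over $l$ now gives $\sn{J_k^t}\leq\sn{F_k\circ\Phi_0^t-F_k}+O(t)\to0$.
\end{proof}

\begin{remark}
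The algebra $\mathfrak M$ contains $\pi_\Lambda^*C_0(\Omega_\Lambda)$ for every $\Lambda$. Being invariant, it contains the algebras $\mathfrak L$ of \cite[Section 5]{NV} for all interactions at once.
\end{remark}

\section{Discussion}\label{sec:discussion}
Under Assumption \ref{ass}, invariance of $\CR(\Omega)$ under the nonlinear dynamics reduces to a condition that is linear in the potential and involves two particles at a time. The results also show where the algebra stops being suitable. The softened Coulomb potential $(\epsilon^2+\|x\|^2)^{-1/2}$ is covered by Theorem \ref{thm:regulator} for every $\epsilon>0$. The singular potential is excluded by Theorem \ref{thm:coulomb}, and harmonic couplings in a crystal are excluded by Theorem \ref{thm:crystal}. Such systems call for a different algebra, or for the partial actions suggested in \cite{NV}.

Some questions are not settled here. We have exact summability conditions for the two classes of crystals in Section \ref{sec:optimal}, but not for an arbitrary inhomogeneous system. The impulse criterion assumes Lipschitz forces, and we do not know its form for rougher ones. We also do not know whether the extra coordinate can always be omitted from Theorem \ref{thm:finite}. Finally, it would be interesting to know whether the threshold \eqref{eq:j} also governs the quantum dynamics on the Buchholz--Grundling algebra.

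\end{document}
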